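\documentclass{amsart}

\usepackage{geometry, amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{teoL}{Theorem L}

\title[Lipschitz regularity by rescaling]{Lipschitz regularity for singular orthotropic functionals:\\ a short proof by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J75, 35B65, 49N60}
\keywords{Orthotropic functionals, nonstandard growth, gradient bounds, intrinsic scaling}

\begin{document}

\begin{abstract}
Bousquet, Brasco and Leone proved that bounded local minimizers of the orthotropic functional with exponents $1<p_1\le\dots\le p_N\le 2$ and a source term in $L^\gamma$, $\gamma>N$, are locally Lipschitz. We give a short proof of their theorem, based on one test function and one anisotropic change of variables. It needs no iteration scheme and no preliminary higher integrability. It also yields an explicit gradient bound, in which the energy of the minimizer does not appear.
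\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Let $\Omega\subseteq\mathbb{R}^N$ be open, with\footnote{The proofs in \cite{BBL} also take $N\ge2$. If $N=1$, then $|U'|^{p_1-2}U'$ is a primitive of $-f$, so $U'$ is trivially locally bounded.} $N\ge 2$, and let $1<p_1\le\dots\le p_N\le 2$. This note is about the functional
\[
\mathfrak{F}_{\mathbf p}(u,\Omega')=\sum_{i=1}^N\frac1{p_i}\int_{\Omega'}|u_{x_i}|^{p_i}\,dx-\int_{\Omega'}f\,u\,dx,\qquad \Omega'\Subset\Omega .
\]
We write $W^{1,\mathbf p}_{\rm loc}(\Omega)$ for the set of $u\in L^1_{\rm loc}(\Omega)$ with $u_{x_i}\in L^{p_i}_{\rm loc}(\Omega)$ for all $i$, and $W^{1,\mathbf p}_0(\Omega')$ for the completion of $C_0^\infty(\Omega')$ in the norm $\sum_i\|u_{x_i}\|_{L^{p_i}(\Omega')}$. A function $U\in W^{1,\mathbf p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ is a {\it local minimizer} when
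\[
\mathfrak{F}_{\mathbf p}(U,\Omega')\le \mathfrak{F}_{\mathbf p}(U+\phi,\Omega')\qquad\text{for all open }\Omega'\Subset\Omega\text{ and all }\phi\in W^{1,\mathbf p}_0(\Omega')\cap L^\infty(\Omega').
\]

There are two obstacles to a bound on $\nabla U$. The Hessian of the integrand is unbounded near each hyperplane $\{z_i=0\}$ with $p_i<2$, and the growth rate changes from one direction to another. Both were overcome by Bousquet, Brasco and Leone in the main theorem of \cite{BBL}, their Theorem L. Our aim is to prove that theorem more simply. The point is that the second obstacle can be removed by a linear change of variables, before any integral estimate is made.

\subsection{Main result}
Throughout, we set
\[
\sigma=\sum_{i=1}^N\frac1{p_i}<N.
\]

\begin{teoL}[Lipschitz regularity]
Suppose that $1<p_1\le\dots\le p_N\le2$ and that $f\in L^\gamma_{\rm loc}(\Omega)$ with $N<\gamma<\infty$. If $U\in W^{1,\mathbf p}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ is a local minimizer of $\mathfrak F_{\mathbf p}$, then $U$ is locally Lipschitz. More precisely, let $B_{4R}=B_{4R}(x_0)\Subset\Omega$ and
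\[
M=\|U\|_{L^\infty(B_{4R})},\qquad F=\|f\|_{L^\gamma(B_{4R})}.
\]
Then, for a constant $C_0=C_0(N,p_1,\gamma)$,
\begin{equation}\label{main}
\max_{1\le i\le N}\|U_{x_i}\|^{p_i}_{L^\infty(B_R)}\le C_0\left[\sum_{j=1}^N\left(\frac MR\right)^{p_j}+\Big(M^{\gamma-N}F^\gamma\Big)^{\frac1{\gamma-\sigma}}\right].
\end{equation}
\end{teoL}

The estimate in \cite[Theorem L]{BBL} is written in terms of
\[
\mathcal G_0(\nabla U)=\max\left\{1,\ \sum_{i=1}^N\frac1{p_i}|U_{x_i}|^{p_i}\right\},
\]
and it shares two constants with an $L^\gamma$ bound for this function. Both inequalities follow from \eqref{main}.

\begin{coro}[The estimate of \cite{BBL}]\label{coro}
In the setting of Theorem L, there are $\Gamma_1,\Gamma_2>0$, depending only on $N,p_1,\gamma,R,M,F$, and $C=C(N,\gamma)$ such that
\begin{equation}\label{old1}
\int_{B_{R/2}}\mathcal G_0(\nabla U)^\gamma\,dx\le\Gamma_1+\Gamma_2\int_{B_R}\mathcal G_0(\nabla U)\,dx
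\end{equation}
and
\begin{equation}\label{old2}
\begin{split}
\|\mathcal G_0(\nabla U)\|_{L^\infty(B_{R/4})}&\le C\left[R^{-\frac{N\gamma}{\gamma-N}}\left(\Gamma_1+\Gamma_2\int_{B_R}\mathcal G_0(\nabla U)\,dx\right)^{\frac N{\gamma-N}}+\|f\|_{L^\gamma(B_R)}^{\frac{N\gamma}{\gamma-N}}\right]\\
&\quad\times\|\mathcal G_0(\nabla U)\|_{L^1(B_R)}.
\end{split}
\end{equation}
\end{coro}

The paper \cite{BBL} also contains a higher differentiability theorem, and proves \eqref{old1} for a wider range of $\mathbf p$ and $\gamma$. We neither use nor reprove these separate results.

\subsection{Comparison with known results}
For equal exponents and $f=0$, Lipschitz continuity follows from a theorem of Fonseca and Fusco \cite{FF}. Different exponents were considered by Lieberman \cite{Li}, but see \cite[Remark 1.4]{BB} for a gap in that argument. Bousquet and Brasco \cite{BB} treated $p_1\ge2$ with $f=0$, and Byun and Kim \cite{BK} developed a viscosity approach to degenerate anisotropic equations. Lee, Ok and Stroffolini \cite{LOS1} use a Moser iteration for Orlicz growth, with the same growth function in all directions and no source term.

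To our knowledge, the only earlier proof of Lipschitz continuity under the assumptions of Theorem L is the one in \cite{BBL}. It starts from a Caccioppoli inequality for all powers of the energy density. A finite Moser iteration then gives \eqref{old1}, an infinite one gives an $L^\infty$ bound, and an interpolation argument brings this bound to the form \eqref{old2}. None of these four steps is needed here. The approximation is lighter as well: it uses neither the bounded slope condition nor results on the Lavrentiev phenomenon, and weak convergence is enough.

The individual devices that we combine are known.
\begin{itemize}
\item Integrating by parts to avoid the upper bound on the Hessian is due to Naumann \cite{Na}, and is central in \cite{FF,BBL}.
\item Rescaling around a maximum point of a distance-weighted quantity is standard in blow-up arguments; see for instance the doubling lemma in \cite{PQS}.
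\item Intrinsic anisotropic geometries appear, among other places, in \cite{DGV}. They were recently used in \cite{GLWZ,LOS2} to show that, for $p_1\ge2$ and $f=0$, solutions already known to be Lipschitz are $C^{1,\alpha}$. Energy estimates for squares of truncated derivatives also occur in \cite{GLWZ}.
\item Replacing De Giorgi's iteration by a differential inequality is classical; see \cite[Chapter 2, Section 5]{LU}.
\item We keep the approximations bounded by a constraint. This is a variant of the truncated lower order term of \cite[Section 2]{BBL}, and leads to an inequality of Lewy--Stampacchia type.
\end{itemize}

\subsection{Structure of the proof}
Think of a smooth solution $u$ with $|u|\le M$. We select a point $z$ at which $\max_i|u_{x_i}|^{p_i}$ takes a large value $\lambda$, and near which it stays below $4\lambda$. With $L_i=\lambda^{1/p_i}$ and $\mu=M/\delta$, the function
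\[
v(y)=\frac1\mu\,u\left(z_1+\frac{\mu\,y_1}{L_1},\dots,z_N+\frac{\mu\,y_N}{L_N}\right)
\]
solves an equation of the same form in the unit ball. It satisfies $|v|\le\delta$ and $|v_{y_i}|\le4$, and one of its partial derivatives equals $\pm1$ at the origin. Since $\nabla v$ is bounded, the growth rates no longer matter. A single test function shows that, for small $\delta$, this situation forces the new right-hand side to have $L^\gamma$ norm larger than $1$. But that norm is at most of order $\lambda^{\sigma/\gamma-1}$, and $\sigma<\gamma$. Hence $\lambda$ is bounded.

\subsection{Plan of the paper}
Section \ref{sec:prelim} sets up the approximation. Section \ref{sec:norm} contains the estimate in the unit ball, and Section \ref{sec:lip} the rescaling. Theorem L and Corollary \ref{coro} are deduced in Section \ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

From now on $U,f,R,M,F$ are as in Theorem L. We assume $M>0$, since otherwise \eqref{main} is trivial. Balls whose center is not displayed are centered at $x_0$, while $\mathbb B$ is the unit ball centered at the origin.

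\subsection{Some auxiliary functions}
For $0<\varepsilon\le1$ we define, omitting $\varepsilon$ from the notation,
\[
g_i(t)=\frac1{p_i}(\varepsilon+t^2)^{\frac{p_i}2}+\frac\varepsilon2\,t^2,\qquad
\omega_i(t)=(\varepsilon+t^2)^{\frac{p_i-2}2}+\varepsilon,\qquad
e_i(t)=t\,g_i'(t)=t^2\,\omega_i(t).
\]
These functions are even, and $\omega_i$ is non-increasing on $[0,\infty)$ because $p_i\le2$. From
\[
g_i''(t)=(\varepsilon+t^2)^{\frac{p_i-2}2}\,\frac{\varepsilon+(p_i-1)\,t^2}{\varepsilon+t^2}+\varepsilon
\]
we obtain
\begin{equation}\label{g2}
(p_1-1)\,\omega_i\le g_i''\le\omega_i .
\end{equation}
In particular $g_i'$ is increasing, and $e_i$ is an increasing bijection of $[0,\infty)$. The monotonicity of $g_i'$ and of $\omega_i$ gives
\begin{equation}\label{e1}
\tau\,e_i(t)\le e_i(\tau\,t)\le\tau^2\,e_i(t)\qquad\text{for }\tau\ge1 .
\end{equation}
Finally,
\begin{equation}\label{e2}
|t|^{p_i}-\sqrt\varepsilon\le e_i(t)\le|t|^{p_i}+\varepsilon\,t^2,\qquad\qquad
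0\le g_i(t)-\frac{|t|^{p_i}}{p_i}\le\sqrt\varepsilon+\varepsilon\,t^2 .
\end{equation}
For the first of these inequalities, note that $e_i(t)\ge(\varepsilon+t^2)^{p_i/2}-\varepsilon\,(\varepsilon+t^2)^{(p_i-2)/2}\ge|t|^{p_i}-\varepsilon^{p_i/2}$. The last one follows from the subadditivity of $s\mapsto s^{p_i/2}$, and the other two are immediate.

\subsection{Regularized problems}
We need two textbook facts on uniformly elliptic equations in a ball $B$. They serve only to justify our computations, and their constants play no role.
\begin{itemize}
\item[(A)] Let $G:\mathbb R^N\to\mathbb R$ be smooth, with $D^2G$ bounded and uniformly positive definite. If $u\in W^{1,2}(B)$ and $\operatorname{div}DG(\nabla u)\in L^2(B)$, then $u\in W^{2,2}_{\rm loc}(B)$. See \cite[Section 8.3.1]{Ev}.
\item[(B)] Let $A(x)$ be a bounded, measurable, uniformly positive definite matrix field, and let $\Phi\in L^\gamma(B;\mathbb R^N)$ with $\gamma>N$. Then every weak solution $w\in W^{1,2}_{\rm loc}(B)$ of $\operatorname{div}(A\nabla w)=\operatorname{div}\Phi$ is continuous. See \cite[Theorem 8.24]{GT}.
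\end{itemize}

\begin{lm}[Approximation]\label{lm:approx}
Let $B=B_{3R}$. For every $0<\varepsilon\le1$ there are $u^\varepsilon\in C^1(B)\cap W^{2,2}_{\rm loc}(B)$ and $f^\varepsilon\in L^\gamma(B)$ such that
\begin{equation}\label{eqeps}
-\sum_{i=1}^N\big(g_i'(u^\varepsilon_{x_i})\big)_{x_i}=f^\varepsilon\ \text{ in }B,\qquad \|u^\varepsilon\|_{L^\infty(B)}\le M,\qquad\|f^\varepsilon\|_{L^\gamma(B)}\le F .
\end{equation}
Along a sequence $\varepsilon\to0$, we have $u^\varepsilon_{x_i}\rightharpoonup U_{x_i}$ weakly in $L^{p_i}(B)$ for all $i$.
\end{lm}

\begin{proof}
{\it Existence.} Let $U^\varepsilon$ be the mollification of $U$ at scale $R\,\varepsilon^{1/4}$. On $B$ we have $|U^\varepsilon|\le M$ and $\varepsilon\,|\nabla U^\varepsilon|^2\le C_N\sqrt\varepsilon\,M^2/R^2$. By the direct method, the functional
\[
\mathfrak F_\varepsilon(v)=\sum_{i=1}^N\int_Bg_i(v_{x_i})\,dx-\int_Bf\,v\,dx
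\]
has a minimizer $u^\varepsilon$ in the closed convex set $\{v\in U^\varepsilon+W^{1,2}_0(B):|v|\le M\}$.

Given $\varphi\in C_0^\infty(B)$ and $t\in\mathbb R$, let $v$ be the truncation of $u^\varepsilon+t\varphi$ at the levels $\pm M$. Then $v$ is admissible, $|v_{x_i}|\le|u^\varepsilon_{x_i}+t\varphi_{x_i}|$ and $|v-u^\varepsilon|\le|t\varphi|$. Therefore
\[
\sum_{i=1}^N\int_Bg_i(u^\varepsilon_{x_i})\,dx\le\sum_{i=1}^N\int_Bg_i(u^\varepsilon_{x_i}+t\varphi_{x_i})\,dx+|t|\int_B|f\varphi|\,dx .
\]
Dividing by $|t|$ and letting $t\to0^\pm$, we find
\[
\left|\sum_{i=1}^N\int_Bg_i'(u^\varepsilon_{x_i})\,\varphi_{x_i}\,dx\right|\le F\,\|\varphi\|_{L^{\gamma'}(B)} .
\]
By duality, there is $f^\varepsilon$ such that \eqref{eqeps} holds in the weak sense.

\smallskip\noindent
{\it Regularity.} By \eqref{g2}, $(p_1-1)\,\varepsilon\le g_i''\le\omega_i(0)$, so $u^\varepsilon\in W^{2,2}_{\rm loc}(B)$ by (A). Thus $w=u^\varepsilon_{x_k}$ is a weak solution of $-\sum_i(g_i''(u^\varepsilon_{x_i})\,w_{x_i})_{x_i}=(f^\varepsilon)_{x_k}$, and it is continuous by (B).

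\smallskip\noindent
{\it Convergence.} By \eqref{e2} and minimality, as $\varepsilon\to0$,
\[
\mathfrak F_{\mathbf p}(u^\varepsilon,B)\le\mathfrak F_\varepsilon(u^\varepsilon)\le\mathfrak F_\varepsilon(U^\varepsilon)=\mathfrak F_{\mathbf p}(U^\varepsilon,B)+O(\sqrt\varepsilon)=\mathfrak F_{\mathbf p}(U,B)+o(1).
\]
The functions $u^\varepsilon-U^\varepsilon\in W^{1,2}_0(B)\subset W^{1,\mathbf p}_0(B)$ are bounded by $2M$, and hence they are also bounded in the reflexive space $W^{1,\mathbf p}_0(B)$. Along a sequence, they converge to some $\phi$, weakly in this space and weakly-$*$ in $L^\infty(B)$. Lower semicontinuity gives $\mathfrak F_{\mathbf p}(U+\phi,B)\le\mathfrak F_{\mathbf p}(U,B)$. If $\phi\ne0$, strict convexity would give $\mathfrak F_{\mathbf p}(U+\phi/2,B)<\mathfrak F_{\mathbf p}(U,B)$, against the minimality of $U$. So $\phi=0$.
\end{proof}

\section{An estimate for normalized solutions}\label{sec:norm}

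The next result is the only place where we estimate second derivatives. Note that it requires no upper bound on $b_i'$.

\begin{prop}[A unit slope forces a definite height]\label{prop:norm}
Let $\nu>0$ and let $b_1,\dots,b_N\in C^1(\mathbb R)$ satisfy
\begin{equation}\label{b}
|b_i|\le4\quad\text{and}\quad b_i'\ge\nu\qquad\text{on }[-4,4].
\end{equation}
Let $v\in C^1(\overline{\mathbb B})\cap W^{2,2}(\mathbb B)$ solve
\[
-\sum_{i=1}^N\big(b_i(v_{y_i})\big)_{y_i}=h\quad\text{in }\mathbb B,\qquad\text{where }\|h\|_{L^\gamma(\mathbb B)}\le1 .
\]
Suppose that $|v_{y_i}|\le4$ in $\mathbb B$ for all $i$, and that $|v_{y_k}(0)|=1$ for some $k$. Then
\[
\|v\|_{L^\infty(\mathbb B)}>\delta,\qquad\text{for a constant }\delta=\delta(N,\gamma,\nu)\in(0,1).
\]
\end{prop}

\begin{proof}
Replacing $v$, $h$, $b_i(t)$ by $-v$, $-h$, $-b_i(-t)$ if necessary, we assume $v_{y_k}(0)=1$. The positive constants $c,C$ depend only on $N,\gamma,\nu$, and integrals are over $\mathbb B$ unless otherwise indicated. For $t>0$ set
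\[
w=w_t=\big(v_{y_k}-4|y|^2-t\big)_+,\qquad E_t=\{y\in\mathbb B:w_t(y)>0\}.
\]
The function $w$ is continuous and belongs to $W^{1,2}(\mathbb B)$. Since $v_{y_k}\le4$, it has compact support in $\mathbb B$, and $0\le w\le4$.

\smallskip\noindent
{\bf Step 1: a Caccioppoli--type inequality.} We differentiate the equation with respect to $y_k$ and test it with $w^3/3\in W^{1,2}_0(\mathbb B)$. This gives
\[
\sum_{i=1}^N\int\big(b_i(v_{y_i})\big)_{y_k}\,w_{y_i}\,w^2\,dy=-\int h\,w^2\,w_{y_k}\,dy .
\]
Moreover, an integration by parts gives
\[
\sum_{i=1}^N\int\big(b_i(v_{y_i})\big)_{y_k}\,8y_i\,w^2\,dy=-8\int b_k(v_{y_k})\,w^2\,dy-16\sum_{i=1}^N\int b_i(v_{y_i})\,y_i\,w\,w_{y_k}\,dy .
\]
We add the two identities. Almost everywhere on $E_t$ we have $(b_i(v_{y_i}))_{y_k}=b_i'(v_{y_i})\,(w_{y_i}+8y_i)$. Hence \eqref{b} and $w\le4$ yield
\[
\nu\int|\nabla w+8y|^2\,w^2\,dy\le C\,|E_t|+C\int_{E_t}(1+|h|)\,w\,|\nabla w|\,dy .
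\]
Since $|\nabla w+8y|^2\ge\frac12|\nabla w|^2-64$, the inequalities of Young and H\"older lead to
\[
\int w^2\,|\nabla w|^2\,dy\le C\int_{E_t}(1+|h|)^2\,dy\le C\,|E_t|^{1-\frac2\gamma}.
\]
By the Cauchy--Schwarz inequality on $E_t$, it follows that
\begin{equation}\label{key}
\int|\nabla(w^2)|\,dy\le C\,|E_t|^{1-\frac1\gamma}.
\end{equation}

\smallskip\noindent
{\bf Step 2: a lower bound for the mass of $w$.} Let
\[
m(t)=\int w_t\,dy=\int_t^\infty|E_\tau|\,d\tau .
\]
This is a Lipschitz function with $m'(t)=-|E_t|$ for almost every $t$. It is positive on $(0,1)$, because there $w_t(0)=1-t>0$. By H\"older's inequality, the Sobolev inequality in $W^{1,1}_0(\mathbb B)$ and \eqref{key},
\[
m(t)^2\le|E_t|\int w^2\,dy\le|E_t|^{1+\frac1N}\,\|w^2\|_{L^{\frac N{N-1}}(\mathbb B)}\le C\,|E_t|^{2+\frac1N-\frac1\gamma}.
\]
The last exponent exceeds $2$, since $\gamma>N$. Writing it as $2/(1-\theta)$ with $\theta\in(0,1)$, we get $-m'\ge c\,m^{1-\theta}$. Thus $(m^\theta)'\le-c\,\theta$ almost everywhere in $(0,1)$. Integrating over $[1/2,3/4]$, we conclude that $m(1/2)\ge c$.

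\smallskip\noindent
{\bf Step 3: conclusion.} Take $t=1/2$. We use Step 2 and H\"older's inequality, then the fact that $w\le v_{y_k}$ on $E_t$, and finally \eqref{key}:
\[
c\le\int w^3\,dy\le\int v_{y_k}\,w^2\,dy=-\int v\,(w^2)_{y_k}\,dy\le C\,\|v\|_{L^\infty(\mathbb B)} .\qedhere
\]
\end{proof}

\section{Uniform Lipschitz bound}\label{sec:lip}

Let $\delta=\delta(N,p_1,\gamma)$ be the constant of Proposition \ref{prop:norm} for $\nu=(p_1-1)/4$, and set $\mu=M/\delta$.

\begin{prop}\label{prop:lip}
Let $u=u^\varepsilon$ be as in Lemma \ref{lm:approx}, and let $H=\max_ie_i(u_{x_i})$. Then
\begin{equation}\label{unif}
\sup_{B_R}H\le4\,\max\left\{\max_{1\le j\le N}e_j\Big(\frac\mu R\Big),\ \sqrt\varepsilon,\ \Big(2^N\mu^{\gamma-N}F^\gamma\Big)^{\frac1{\gamma-\sigma}}\right\}.
\end{equation}
\end{prop}

\begin{proof}
Let $d(x)=2R-|x-x_0|$, and let $z$ be a maximum point of the continuous function $d^2H$ on $\overline{B_{2R}}$. Put
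\[
\lambda=H(z),\qquad r=\frac{d(z)}2\le R,
\]
so that $d^2H\le4r^2\lambda$ on $\overline{B_{2R}}$. Since $d\ge R$ on $B_R$,
\begin{equation}\label{pick}
\sup_{B_R}H\le4\,\frac{r^2}{R^2}\,\lambda\le4\lambda .
\end{equation}
We may therefore assume $r>0$ and $\lambda>0$. Define $L_i>0$ by $e_i(L_i)=\lambda$. On $\overline{B_r(z)}\subset B_{2R}$ we have $d\ge r$, hence $H\le4\lambda\le e_i(4L_i)$ by \eqref{e1}. Consequently,
\begin{equation}\label{slopes}
|u_{x_i}|\le4L_i\ \text{ on }\overline{B_r(z)}\text{ for all }i,\qquad\quad|u_{x_k}(z)|=L_k\ \text{ for some }k .
\end{equation}

\smallskip\noindent
{\bf Case A: $\mu/L_j>r$ for some $j$.} By \eqref{e1},
\[
\lambda=e_j(L_j)\le e_j\Big(\frac\mu r\Big)\le\frac{R^2}{r^2}\,e_j\Big(\frac\mu R\Big),
\]
and \eqref{unif} follows from the first inequality in \eqref{pick}.

\smallskip\noindent
{\bf Case B: $\mu/L_i\le r$ for all $i$.} The affine map $T(y)=z+\mu\,(y_1/L_1,\dots,y_N/L_N)$ sends $\overline{\mathbb B}$ into $\overline{B_r(z)}$. We set
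\[
v=\frac1\mu\,u\circ T,\qquad b_i(t)=\frac{L_i}\lambda\,g_i'(L_i\,t),\qquad h=\frac\mu\lambda\,f^\varepsilon\circ T .
\]
Then $v_{y_i}=(u_{x_i}\circ T)/L_i$, and the equation in \eqref{eqeps} becomes $-\sum_i(b_i(v_{y_i}))_{y_i}=h$ in $\mathbb B$. By \eqref{slopes}, $|v_{y_i}|\le4$ and $|v_{y_k}(0)|=1$. For $|t|\le4$, we deduce from \eqref{g2}, \eqref{e1} and the monotonicity of $\omega_i$ that
\begin{gather*}
|b_i(t)|\le b_i(4)=\frac{e_i(4L_i)}{4\lambda}\le4,\\
b_i'(t)\ge(p_1-1)\,\frac{L_i^2\,\omega_i(4L_i)}\lambda=(p_1-1)\,\frac{e_i(4L_i)}{16\lambda}\ge\frac{p_1-1}4 .
\end{gather*}
We have checked every hypothesis of Proposition \ref{prop:norm} except the bound on $h$. Its conclusion fails, because $|v|\le M/\mu=\delta$. Thus the bound on $h$ fails too:
\[
1<\int_{\mathbb B}|h|^\gamma\,dy\le\Big(\frac\mu\lambda\Big)^\gamma\,\frac{L_1\cdots L_N}{\mu^N}\,F^\gamma .
\]
If $\lambda>\sqrt\varepsilon$, then \eqref{e2} gives $L_i^{p_i}\le\lambda+\sqrt\varepsilon\le2\lambda$, and so $L_1\cdots L_N\le2^N\lambda^\sigma$. Hence
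\[
\text{either}\quad\lambda\le\sqrt\varepsilon\qquad\text{or}\qquad\lambda^{\gamma-\sigma}\le2^N\mu^{\gamma-N}F^\gamma .
\]
In both cases, \eqref{unif} follows from \eqref{pick}.
\end{proof}

\section{Proofs of the main results}\label{sec:end}

\subsection{Proof of Theorem L}
By \eqref{e2}, we have $|u^\varepsilon_{x_i}|^{p_i}\le H+\sqrt\varepsilon$, and $e_j(\mu/R)\to(\mu/R)^{p_j}$ as $\varepsilon\to0$. We let $\varepsilon\to0$ in \eqref{unif} along the sequence of Lemma \ref{lm:approx}. The $L^\infty$ norm is lower semicontinuous under weak convergence in $L^{p_i}$, so for every $i$
\[
\|U_{x_i}\|^{p_i}_{L^\infty(B_R)}\le4\,\max\left\{\max_{1\le j\le N}\Big(\frac\mu R\Big)^{p_j},\ \Big(2^N\mu^{\gamma-N}F^\gamma\Big)^{\frac1{\gamma-\sigma}}\right\}.
\]
Recall that $\mu=M/\delta$ with $\delta<1$, that $p_j\le2$ and that $\gamma-\sigma>\gamma-N$. We obtain \eqref{main} with $C_0=4\cdot2^{N/(\gamma-N)}\,\delta^{-2}$. Since $B_{4R}\Subset\Omega$ was arbitrary, $\nabla U\in L^\infty_{\rm loc}(\Omega;\mathbb R^N)$, and $U$ is locally Lipschitz.\qed

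\subsection{Proof of Corollary \ref{coro}}
By \eqref{main}, we have $1\le\mathcal G_0(\nabla U)\le K$ almost everywhere in $B_R$, where
\[
K=1+N\,C_0\left[N\Big(1+\frac MR\Big)^2+\Big(1+M^{\gamma-N}F^\gamma\Big)^{\frac1{\gamma-N}}\right].
\]
We choose $\Gamma_1=|B_R|\,K^\gamma$ and $\Gamma_2=1$, which gives \eqref{old1}. The right-hand side of \eqref{old2} is then at least
\[
C\,R^{-\frac{N\gamma}{\gamma-N}}\,\Gamma_1^{\frac N{\gamma-N}}\,|B_R|=C\,|\mathbb B|^{\frac\gamma{\gamma-N}}\,K^{\frac{N\gamma}{\gamma-N}}\ge C\,|\mathbb B|^{\frac\gamma{\gamma-N}}\,K .
\]
Thus \eqref{old2} holds with $C=|\mathbb B|^{-\gamma/(\gamma-N)}$.\qed

\end{document}
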